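\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Normal stability without maximal regularity]
{Normal stability for quasilinear parabolic problems without maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of a quasilinear parabolic equation which start near a
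normally stable equilibrium converge exponentially to an equilibrium. The
principal part is only assumed to generate an analytic semigroup, and the
initial values need be no more regular than is required to define the
coefficients. The set of equilibria may have infinite dimension. We also prove
the converse: uniform exponential convergence forces normal stability. The
method extends to normally hyperbolic equilibria.
\end{abstract}

\maketitle

\section{Introduction}

Linearization decides the stability of an equilibrium of a parabolic equation
when the spectrum of the linearized operator avoids the imaginary axis; see
\cite{Hen81,Lun95}. This criterion is silent when the equilibrium belongs to a
continuous family, as happens in the presence of symmetries or conserved
quantities.

For such families Pr\"uss, Simonett and Zacher \cite{PSZ09} established the
\emph{generalized principle of linearized stability}. It concerns the equation
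$\dot u+A(u)u=F(u)$ in a Banach space $X_0$, where the operators $A(u)$ have
domain $X_1$, and an equilibrium $u_*$ with linearization $A_0$. Suppose that
the equilibria form a finite-dimensional $C^1$-manifold tangent to the kernel of
$A_0$, that $0$ is semi-simple, and that the rest of the spectrum is stable.
Then $u_*$ is called \emph{normally stable}. By \cite[Theorem 2.1]{PSZ09},
solutions starting near such a point converge exponentially to an equilibrium,
provided that $A(u_*)$ has maximal $L_p$-regularity and that $(A,F)$ is $C^1$ on
the phase space $(X_0,X_1)_{1-1/p,p}$.

The principle has since been carried over to other maximal regularity settings
and to fully nonlinear equations \cite{PSZ09b,PS16}, and to critical continuous
interpolation spaces \cite{LS20}. Invariant foliations were constructed in
\cite{PSW13}. Maximal regularity was removed for semilinear equations by
Cellarosi, Dutta and Mazzone \cite{CDM25}, and for quasilinear equations by
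Matioc and Walker \cite{MW26}, whose paper is the closest to the present one.
They work in the framework of Amann \cite{Ama93}, and this has a price. The phase
space must have a strictly larger interpolation exponent than the space on which
$A$ is defined. Moreover, $F$ must take values in a space of positive exponent,
the manifold must be better than $C^1$, and an additional condition links $A$ to
the projection onto the kernel. Thus neither of \cite{PSZ09} and \cite{MW26}
contains the other.

Here we prove a theorem which contains both \cite[Theorem 2.1]{PSZ09} and
\cite[Theorem 1.3]{MW26}, and which goes further in three respects.

First, the maximal regularity assumption of \cite{PSZ09} can simply be deleted:
it is enough that $-A(u_*)$ generates an analytic semigroup. None of the
additional hypotheses of \cite{MW26} is needed. The phase space may be the very
space on which $A$ is defined, and it may be any interpolation space in which
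$X_1$ is dense, or a space such as $C^1$. The map $F$ may have critical growth.

Second, the kernel may have infinite dimension, and differentiability is needed
only at $u_*$. We obtain classical solutions and convergence in $X_1$, at every
rate below the spectral gap, with a bound proportional to the initial distance
from the set of equilibria.

Third, the principle is an equivalence. For instance, if $X_1$ is compactly
embedded in $X_0$, then $u_*$ is normally stable \emph{if and only if} it is
stable and all nearby solutions converge at some common exponential rate.
Examples in \cite{PSZ09} show that individual hypotheses cannot be omitted, but
we know of no general converse in the literature.

The proof has an analytic and a geometric part. For initial values in the
critical space, $t\mapsto A(u(t))$ need not be H\"older continuous up to $t=0$.
It does satisfy a scale-invariant H\"older condition with a small constant, and
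we show that this suffices. The tools are the evolution operators of Sobolevskii
and Tanabe, weighted H\"older classes as in \cite[Section 4.3]{Lun95}, and
contraction in a weaker metric as in \cite{Ama93}. Scale-invariant time weights
have been used for concrete quasilinear equations in \cite{KL12,CHN26}. In the
geometric part we keep the graph coordinates of \cite{PSZ09}, but apply them to
the time-$T$ map, in the spirit of \cite{Hen81,HR92}. This avoids differentiating
the graph. The converse combines invariant cones, as in \cite{BJ89}, with the
iteration of Graves \cite{Gra50}.

Section 2 contains the main theorem and derives it from a local result, which is
proved in Section 3. In Section 4 we treat a system with an infinite-dimensional
family of equilibria and $C^1$ initial data. Section 5 deals with normally
hyperbolic equilibria. Nonlinear boundary conditions and the endpoint phase
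spaces $X_0$ and $X_1$ are not considered.

\section{Convergence and its converse for abstract quasilinear problems}

Let $X_1\hookrightarrow X_0$ be densely embedded real Banach spaces; spectra
refer to complexifications. Fix $\theta\in(0,1)$ and a Banach space $X_\gamma$,
the phase space, such that
\begin{equation}\label{phase}
(X_0,X_1)_{\theta,1}\hookrightarrow X_\gamma\hookrightarrow(X_0,X_1)_{\theta,\infty}.
\end{equation}
We write $|\cdot|_j$ for the norm of $X_j$, and $B_j(u,r)$ for open balls in
$X_j$. Let $V\subset X_\gamma$ be open, $A:V\to\cB(X_1,X_0)$ and
$F:V\cap X_1\to X_0$. We study
\begin{equation}\label{eq}
\dot u(t)+A(u(t))u(t)=F(u(t)),\quad t>0,\qquad u(0)=u_0.
\end{equation}
A \emph{solution} on $[0,T]$ is a function
\begin{equation}\label{class}
u\in C([0,T];X_\gamma)\cap C((0,T];X_1)\cap C^1((0,T];X_0)
\end{equation}
with values in $V$ which satisfies \eqref{eq}. Put $\Phi(u)=A(u)u-F(u)$, and let
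$\cE=\{u\in V\cap X_1:\Phi(u)=0\}$ be the set of equilibria. We fix $u_*\in\cE$,
write $A_*=A(u_*)$, and make the following assumptions.

\begin{itemize}
\item[(H1)] $-A_*$, with domain $X_1$, generates an analytic $C_0$-semigroup in
$X_0$.
\item[(H2)] This semigroup restricts to a $C_0$-semigroup in $X_\gamma$.
\item[(H3)] There are $\beta\in(\theta,1)$ and $L>0$ such that
\begin{align*}
\|A(u)-A(\tilde u)\|_{\cB(X_1,X_0)}&\le L|u-\tilde u|_\gamma,
   && u,\tilde u\in V,\\
|F(u)-F(\tilde u)|_0&\le L\big(m|u-\tilde u|_\gamma+m^\nu|u-\tilde u|_\beta\big),
   && u,\tilde u\in V\cap X_1.
\end{align*}
Here $X_\beta=(X_0,X_1)_{\beta,1}$, $\nu=\frac{1-\beta}{1-\theta}$ and
$m=1+|u|_1+|\tilde u|_1$.
\item[(H4)] There is $A_0\in\cB(X_1,X_0)$ such that
\[
|\Phi(u)-\Phi(\tilde u)-A_0(u-\tilde u)|_0=o(|u-\tilde u|_1)
\quad\text{as } u,\tilde u\to u_* \text{ in } X_1 .
\]
\end{itemize}

If $X_\gamma$ is an interpolation space in which $X_1$ is dense, then (H1)
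implies (H2). If $(A,F)\in C^1(V,\cB(X_1,X_0)\times X_0)$, then (H3) and (H4)
hold after shrinking $V$.

By (H3) we have $|\Phi(u_*+h)-A_*h|_0\le C|h|_\beta$ for small $h\in X_1$. Hence
$|(A_0-A_*)h|_0\le C|h|_\beta$ for all $h\in X_1$. So $-A_0$, with domain $X_1$,
also generates an analytic $C_0$-semigroup \cite[Proposition 2.4.1]{Lun95}.

We call $u_*$ \emph{normally stable} if
\begin{itemize}
\item[(i)] $X_0=N(A_0)\oplus R(A_0)$ as a topological direct sum;
\item[(ii)] $\sigma(A_0)\setminus\{0\}\subset\{\re\lambda>0\}$;
\item[(iii)] for every $r>0$, the set
$\{P^c(\bar u-u_*):\bar u\in\cE\cap B_1(u_*,r)\}$ is a neighborhood of $0$ in
$N(A_0)$, where $P^c$ is the projection onto $N(A_0)$ along $R(A_0)$.
\end{itemize}
The kernel $N(A_0)$ may have any dimension. In the setting of \cite{PSZ09} this
is the notion used there; see Remarks~\ref{rem}(a). By (i), the part of $A_0$ in
$R(A_0)$ is invertible, so $0$ is not an accumulation point of $\sigma(A_0)$.
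Thus (i) and (ii) imply that
\[
\omega_0:=\inf\{\re\lambda:\lambda\in\sigma(A_0),\ \re\lambda>0\}\in(0,\infty].
\]
We say that $u_*$ is \emph{stable} if for each $\eps>0$ all solutions starting
sufficiently close to $u_*$ in $X_\gamma$ exist on $\R_+$ and remain in
$B_\gamma(u_*,\eps)$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. Then the following statements are equivalent.
\begin{itemize}
\item[(A)] $u_*$ is normally stable.
\item[(B)] There are $\delta,M,\omega>0$ such that for each
$u_0\in B_\gamma(u_*,\delta)$ the solution of \eqref{eq} exists on $\R_+$ and,
for some $u_\infty\in\cE$,
\[
|u(t)-u_\infty|_\gamma\le Me^{-\omega t}|u_0-u_*|_\gamma,\qquad t\ge0.
\]
\item[(C)] $u_*$ is stable, and there are $0<\omega'<\omega$ such that
$\sigma(A_0)$ misses the line $\re\lambda=\omega'$ and every solution starting
near $u_*$ in $X_\gamma$ satisfies $|u(t)-u_\infty|_\gamma=O(e^{-\omega t})$ for
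some $u_\infty\in\cE$. The implied constant may depend on the solution.
\end{itemize}
If they hold, then for each $\omega\in(0,\omega_0)$ there are $\delta,M>0$ such
that for $u_0\in B_\gamma(u_*,\delta)$ the unique solution satisfies, for all
$t>0$,
\begin{multline}\label{estimate}
|u(t)-u_\infty|_\gamma+\min\{t,1\}^{1-\theta}
\big(|u(t)-u_\infty|_1+|\dot u(t)|_0\big)\\
\le Me^{-\omega t}\dist_{X_\gamma}(u_0,\cE).
\end{multline}
Statement {\rm(B)} fails for every $\omega>\omega_0$.
\end{theorem}

All the information about the equation that we need is collected in the next
result. It is proved in Section 3.

\begin{proposition}\label{local}
Assume {\rm(H1)--(H4)}. For each $T>0$ there are $\delta_T,M_T>0$ with the
following properties.
\begin{itemize}
\item[(1)] For $u_0\in B_\gamma(u_*,\delta_T)$, problem \eqref{eq} has a solution
$u=u(\cdot,u_0)$ on $[0,T]$, and it has no other solution on any
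$[0,T']\subset[0,T]$. For two such initial values,
$|u(t,u_0)-u(t,\tilde u_0)|_\gamma\le M_T|u_0-\tilde u_0|_\gamma$ on $[0,T]$.
\item[(2)] If in addition $\bar u\in\cE\cap B_\gamma(u_*,\delta_T)$, then
\[
t^{1-\theta}\big(|u(t)-\bar u|_1+|\dot u(t)|_0\big)\le M_T|u_0-\bar u|_\gamma,
\qquad 0<t\le T.
\]
\item[(3)] For each $\eta>0$ there is $\delta\in(0,\delta_T]$ such that
\[
|u(T)-\bar u-e^{-TA_0}(u_0-\bar u)|_\gamma\le\eta|u_0-\bar u|_\gamma
\]
for all $u_0\in B_\gamma(u_*,\delta)$ and $\bar u\in\cE\cap B_\gamma(u_*,\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) We begin with some standard facts; see \cite[Section 2.3]{Lun95}. The part of
$\sigma(A_0)$ in any left half-plane is compact. The projection $P$ belonging to
a compact spectral set lies in $\cB(X_0,X_1)$. Therefore $P$ and $I-P$ are
bounded in $X_\gamma$, and the norms $|\cdot|_0$, $|\cdot|_\gamma$, $|\cdot|_1$
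are equivalent on $PX_0$. Let $Q$ be a projection of either kind, with spectral
set $\sigma_Q$, and let $a\in\R$. Then for $t\ge1$ and $x\in QX_\gamma$,
\begin{equation}\label{dich}
\begin{aligned}
|e^{-tA_0}x|_\gamma&\le Ce^{-at}|x|_\gamma
  &&\text{if }\sigma_Q\subset\{\re\lambda>a\},\\
|e^{-tA_0}x|_\gamma&\ge C^{-1}e^{-at}|x|_\gamma
  &&\text{if }\sigma_Q\subset\{\re\lambda<a\}.
\end{aligned}
\end{equation}

Equilibria are constant solutions. So Proposition~\ref{local}(2) gives
\begin{equation}\label{eqnorm}
|\bar u-\bar u'|_1\le M_1|\bar u-\bar u'|_\gamma,\qquad
\bar u,\bar u'\in\cE\cap B_\gamma(u_*,\delta_1).
\end{equation}
Since $\Phi$ is continuous for the norm of $X_1$, it follows that $\cE$ is closed
in $X_\gamma$ near $u_*$. By (H4) and \eqref{eqnorm},
\begin{equation}\label{tangent}
|A_0(\bar u-\bar u')|_0=o(|\bar u-\bar u'|_\gamma),\qquad
|Q(\bar u-\bar u')|_\gamma=o(|\bar u-\bar u'|_\gamma)\quad\text{if }0\notin\sigma_Q,
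\end{equation}
as the equilibria $\bar u,\bar u'$ tend to $u_*$ in $X_\gamma$. The second
relation follows from the first because $A_0$ is invertible on $QX_0$.

\medskip\noindent
(b) For later use in Section 5, in steps (b) and (c) we assume only (i), (iii)
and $\sigma(A_0)\cap i\R\subset\{0\}$. Let $P^s$ and $P^u$ be the projections
belonging to the parts of $\sigma(A_0)$ in $\re\lambda>0$ and $\re\lambda<0$. We
give $X_\gamma$ the equivalent norm
\[
\|x\|=\max\{|P^cx|_\gamma,|P^sx|_\gamma,|P^ux|_\gamma\}.
\]
For this norm, let $D(r)$ be the open ball of radius $r$ about $u_*$, and $d(u)$
the distance from $u$ to $\cE$. By \eqref{tangent} there is $r_1>0$ such that
\begin{equation}\label{iso}
\|\bar u-\bar u'\|=|P^c(\bar u-\bar u')|_\gamma,\qquad
\bar u,\bar u'\in\cE\cap D(r_1).
\end{equation}
By (iii) there is $r_2\in(0,r_1)$ such that for each $u\in D(r_2)$ there is
$\pi(u)\in\cE\cap D(r_1)$ with $P^c\pi(u)=P^cu$. By \eqref{iso} this point is
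unique, and $\|\pi(u)-\bar u\|\le\|u-\bar u\|$ for all
$\bar u\in\cE\cap D(r_1)$. In particular
\begin{equation}\label{dist}
\|\pi(u)-u_*\|\le\|u-u_*\|,\qquad \|u-\pi(u)\|\le2d(u),\qquad u\in D(r_2/2).
\end{equation}
For the second inequality, note that equilibria outside $D(r_1)$ are farther from
$u$ than $u_*$ is.

\medskip\noindent
(c) Fix $\omega\in(0,\omega_0)$. By \eqref{dich} we can choose $T\ge1$ so large
that $q:=e^{-\omega T}\le1/2$ and that $\Lambda:=e^{-TA_0}$ satisfies
\[
|\Lambda y|_\gamma\le\tfrac q2|y|_\gamma\ \text{ on }P^sX_\gamma,\qquad
|\Lambda z|_\gamma\ge3|z|_\gamma\ \text{ on }P^uX_\gamma .
\]
Let $\eta=q/4\le1/8$. Choose $r\in(0,r_2/2)$ so small that
\begin{itemize}
\item $\overline{D(r)}\subset B_\gamma(u_*,\delta_{2T})$, and
$\cE\cap\overline{D(r)}$ is closed;
\item solutions starting in $D(r)$ remain in $D(r_2/2)$ on $[0,T]$;
\item Proposition~\ref{local}(3) holds in $D(r)$ with this $\eta$ and the norm
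$\|\cdot\|$.
\end{itemize}
For a solution $u$ put $u_n=u(nT)$, $\bar u_n=\pi(u_n)$ and $w_n=u_n-\bar u_n$,
so that $P^cw_n=0$. If $u_n\in D(r)$, then $\bar u_n\in D(r)$, the solution
extends to time $(n+1)T$, and
\[
u_{n+1}-\bar u_n=\Lambda w_n+\varrho_n,\qquad \|\varrho_n\|\le\eta\|w_n\|.
\]
Applying $P^c$ and using \eqref{iso}, we find
\begin{equation}\label{drift}
\|\bar u_{n+1}-\bar u_n\|=|P^c\varrho_n|_\gamma\le\eta\|w_n\|.
\end{equation}
Hence $\|w_{n+1}-\Lambda w_n\|\le2\eta\|w_n\|$, and therefore
\begin{equation}\label{step}
|P^sw_{n+1}|_\gamma\le q\|w_n\|,\qquad
|P^uw_{n+1}|_\gamma\ge3|P^uw_n|_\gamma-\tfrac14\|w_n\|.
\end{equation}
Summing \eqref{drift} gives
\begin{equation}\label{sum}
\|u_{n+1}-u_*\|\le\|u_0-u_*\|+\frac18\sum_{k=0}^n\|w_k\|+\|w_{n+1}\|
\quad\text{if }u_0,\dots,u_n\in D(r).
\end{equation}

\medskip\noindent
(d) We show that (A) implies \eqref{estimate}, and hence (B). Now $P^u=0$, so
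\eqref{step} gives $\|w_{n+1}\|\le q\|w_n\|$. Let $u_0\in D(r/3)$. Since
$\|w_0\|\le2\|u_0-u_*\|$, the right-hand side of \eqref{sum} is at most
$3\|u_0-u_*\|<r$. By induction the solution is global, and
\begin{equation}\label{geom}
u_n\in D(r),\qquad\|w_n\|\le q^n\|w_0\|,\qquad n\ge0 .
\end{equation}
By \eqref{drift}, the points $\bar u_n$ converge to some
$u_\infty\in\cE\cap\overline{D(r)}$, and
\[
\|u_n-u_\infty\|\le(1+2\eta)q^n\|w_0\|\le4e^{-\omega nT}d(u_0).
\]
Apply Proposition~\ref{local}(1),(2) on $[0,2T]$ to the initial value $u_n$ and
the equilibrium $u_\infty$. For $n=0$ this yields \eqref{estimate} on $(0,2T]$.
For $n\ge1$ it yields \eqref{estimate} on $[(n+1)T,(n+2)T]$.

\medskip\noindent
(e) Suppose that (B) holds. Using it at the times $0$ and $t$, we get
$|u(t)-u_*|_\gamma\le(2M+1)|u_0-u_*|_\gamma$. So $u_*$ is stable. For
$x\in X_\gamma$ and $t>0$, Proposition~\ref{local}(3) with $\bar u=u_*$ shows
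that $\eps^{-1}(u(t,u_*+\eps x)-u_*)\to e^{-tA_0}x$ as $\eps\to0$. Thus (B)
implies
\[
|e^{-tA_0}x-e^{-sA_0}x|_\gamma\le2Me^{-\omega s}|x|_\gamma,\qquad t\ge s>0.
\]
Since $e^{-A_0}\in\cB(X_0,X_\gamma)$, there is $\Pi\in\cB(X_0)$ with
$\|e^{-tA_0}-\Pi\|_{\cB(X_0)}\le Ce^{-\omega t}$. The semigroup law shows that
$\Pi$ is a projection and that $e^{-tA_0}\Pi=\Pi e^{-tA_0}=\Pi$. So $A_0$
vanishes on $R(\Pi)$, and the semigroup is $O(e^{-\omega t})$ on $N(\Pi)$. Hence
\[
\sigma(A_0)\subset\{0\}\cup\{\re\lambda\ge\omega\}.
\]
This proves (C), with $\omega'=\omega/2$. It also proves $\omega\le\omega_0$,
which is the last assertion of the theorem.

\medskip\noindent
(f) Finally, suppose that (C) holds. Let $P$ be the projection belonging to
$\sigma(A_0)\cap\{\re\lambda<\omega'\}$, and let $Q=I-P$. In this step
$\|x\|=\max\{|Px|_\gamma,|Qx|_\gamma\}$, and $D(r)$ refers to this norm. By
\eqref{dich} there is $T\ge1$ such that, with $\kappa=e^{-\omega'T}$ and
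$\Lambda=e^{-TA_0}$,
\[
|\Lambda x|_\gamma\ge2\kappa|x|_\gamma\ \text{ on }PX_\gamma,\qquad
|\Lambda y|_\gamma\le\tfrac\kappa2|y|_\gamma\ \text{ on }QX_\gamma .
\]
Choose $r>0$ such that $\cE\cap\overline{D(r)}$ is closed,
Proposition~\ref{local}(3) holds in $D(r)$ with $\eta=\kappa/2$ and the norm
$\|\cdot\|$, and, using \eqref{tangent},
\begin{equation}\label{flat}
|Q(\bar u-\bar u')|_\gamma\le\tfrac14|P(\bar u-\bar u')|_\gamma,\qquad
\bar u,\bar u'\in\cE\cap D(r).
\end{equation}
There is $r'\in(0,r/2)$ such that all solutions starting in $D(r')$ remain in
$D(r/2)$ and converge as in (C). We claim that they satisfy
\begin{equation}\label{cone}
|P(u_0-u_\infty)|_\gamma\le|Q(u_0-u_\infty)|_\gamma .
\end{equation}
Indeed, $v_n=u(nT)-u_\infty$ obeys
$\|v_{n+1}-\Lambda v_n\|\le\frac\kappa2\|v_n\|$. If
$|Pv_n|_\gamma>|Qv_n|_\gamma$, then
\[
|Pv_{n+1}|_\gamma\ge\tfrac32\kappa\|v_n\|>\kappa\|v_n\|\ge|Qv_{n+1}|_\gamma .
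\]
So if \eqref{cone} failed, we would have $\|v_n\|\ge e^{-\omega'nT}\|v_0\|>0$ for
all $n$. This contradicts $\|v_n\|=O(e^{-\omega nT})$.

We now use the flow to construct equilibria. Let $\xi\in PX_0$ with
$|\xi|_\gamma<r'/3$. Put $\bar u_0=u_*$. Given $\bar u_k$, put
$x_k=\xi-P(\bar u_k-u_*)$, and let $\bar u_{k+1}\in\cE\cap D(r)$ be the limit of
the solution with initial value $\bar u_k+x_k$. This is possible as long as
$\bar u_k+x_k\in D(r')$. With $h_k=\bar u_{k+1}-\bar u_k$ we have
$x_{k+1}=x_k-Ph_k$. So \eqref{cone} and \eqref{flat} give
\[
|x_{k+1}|_\gamma\le|Qh_k|_\gamma\le\tfrac14|Ph_k|_\gamma
\le\tfrac14\big(|x_k|_\gamma+|x_{k+1}|_\gamma\big).
\]
Thus $|x_{k+1}|_\gamma\le\frac13|x_k|_\gamma$ and
$\|h_k\|\le\frac43|x_k|_\gamma$. By induction,
\[
|x_k|_\gamma\le3^{-k}|\xi|_\gamma,\qquad \|\bar u_k-u_*\|\le2|\xi|_\gamma,\qquad
\bar u_k+x_k\in D(r').
\]
Hence the iteration continues indefinitely and converges to some
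$\bar u(\xi)\in\cE$ with
\begin{equation}\label{onto}
P(\bar u(\xi)-u_*)=\xi,\qquad\|\bar u(\xi)-u_*\|\le2|\xi|_\gamma .
\end{equation}
By \eqref{tangent}, $A_0\xi=PA_0(\bar u(\xi)-u_*)=o(|\xi|_\gamma)$ as $\xi\to0$.
Since $A_0$ is linear, it vanishes on $PX_0$. On $QX_0$ its spectrum lies in
$\re\lambda>\omega'$. Therefore $N(A_0)=PX_0$, $R(A_0)=QX_0$, and (i) and (ii)
hold. Condition (iii) follows from \eqref{onto} and \eqref{eqnorm}. This proves
(A).
\end{proof}

\begin{remarks}\label{rem}
(a) Assume (i). If $\cE$ is a $C^1$-manifold in $X_1$ near $u_*$ with tangent
space $N(A_0)$, then (iii) holds by the inverse function theorem. Conversely, let
$\Phi$ be $C^1$ near $u_*$ in $X_1$. By the implicit function theorem, the
solutions of $(I-P^c)\Phi(u)=0$ near $u_*$ form a $C^1$-graph over $N(A_0)$,
tangent to $N(A_0)$ at $u_*$; cf.\ \cite[Remarks 2.2]{PSZ09}. Condition (iii)
says that $\cE$ fills this graph near $u_*$.

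\medskip
(b) Maximal $L_p$-regularity implies (H1) \cite{Dor93}. The converse is false,
even in the spaces $L_q$ with $q\ne2$ \cite{KL00}. So the hypotheses of
\cite[Theorem 2.1]{PSZ09} are strictly stronger than ours with $\theta=1-1/p$.
When they hold, the two notions of solution agree. Indeed, for $s>0$ our solution
$u(s+\cdot)$ lies in the $L_p$-class, so it is the $L_p$-solution with initial
value $u(s)$. Now let $s\to0$ and use continuous dependence in the $L_p$-theory
\cite[Chapter 5]{PS16}.

\medskip
(c) Condition (H3) admits the critical nonlinearities of \cite{LS20}. These
satisfy, on bounded parts of $V$,
\[
|F(u)-F(\tilde u)|_0\le
C\sum_j\big(1+|u|_{E_\beta}^{\rho_j}+|\tilde u|_{E_\beta}^{\rho_j}\big)
|u-\tilde u|_{E_{\beta_j}},
\]
where the sum is finite, $E_b$ is an interpolation space of exponent $b$,
$E_\theta=X_\gamma$, $\beta_j\in[\theta,\beta]$, and
$\rho_j(\beta-\theta)+\beta_j\le1$. Write $\beta_j=(1-\tau)\theta+\tau\beta$. By
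reiteration the $j$-th term is at most
\[
Cm^{\frac{1-\beta_j}{1-\theta}}|u-\tilde u|_\gamma^{1-\tau}|u-\tilde u|_\beta^\tau
=C\big(m|u-\tilde u|_\gamma\big)^{1-\tau}\big(m^\nu|u-\tilde u|_\beta\big)^\tau ,
\]
and Young's inequality gives the bound in (H3).

\medskip
(d) The hypotheses of \cite[Theorem 1.3]{MW26} imply (H1)--(H4) and (A) for the
phase space used there. In \cite[Theorem 1.6]{MW26}, $F$ is defined only on a
space $E_\xi$ smaller than the phase space, and its growth may exceed (H3)
because its values are more regular. That result follows by applying
Theorem~\ref{main} in $X_\gamma=E_\xi$ after a short time, with the smoothing
estimate of \cite[Proposition 2.1]{MSW25}. The additional assumptions of
\cite{MW26} on the manifold and on the projection are again not needed.

\medskip
(e) The spectral condition in (C) can always be met if $\sigma(A_0)$ is
countable, in particular if $X_1\hookrightarrow X_0$ is compact. Some spectral
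condition is to be expected in general, since for $C^1$-equations in Hilbert
space asymptotic stability does not exclude unstable spectrum \cite{RS20}.

The rate in (C) must be common to all solutions. For the planar system
$\dot x=0$, $\dot y=-x^2y$, the origin is stable, and each solution is constant
or converges exponentially. But $N(A_0)=\R^2$, while $\cE$ is the union of the
two axes. So (iii) fails.
\end{remarks}

\section{Local solvability in the critical phase space}

In this section we prove Proposition~\ref{local}. Put $\alpha=1-\beta$. Until
further notice $0<T\le1$, and constants $C$ are independent of $T$. By
\eqref{phase} and reiteration, for $x\in X_1$,
\begin{equation}\label{interp}
|x|_\gamma\le C|x|_0^{1-\theta}|x|_1^\theta,\quad
|x|_\beta\le C|x|_0^{1-\beta}|x|_1^\beta,\quad
|x|_\beta\le C|x|_\gamma^\nu|x|_1^{1-\nu}.
\end{equation}
We shall use the norms $[x]_t=|x|_\gamma+t^{\beta-\theta}|x|_\beta$, which
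increase with $t$.

Let $\E(T)$ be the space of all $w$ in the class \eqref{class} such that
$t^{1-\theta}|w(t)|_1\to0$ as $t\to0$ and
\[
\|w\|_\E:=\sup_{0<t\le T}\Big(|w(t)|_\gamma+
t^{1-\theta}\big(|w(t)|_1+|\dot w(t)|_0\big)\Big)<\infty.
\]
For $f:(0,T]\to X_0$ put $\|f\|_{\F_0}=\sup_tt^{1-\theta}|f(t)|_0$. Let $\F(T)$
be the space of all $f$ such that $t^{1-\theta}|f(t)|_0\to0$ as $t\to0$ and
\[
\|f\|_\F:=\|f\|_{\F_0}+\sup_{0<s<t\le T}
s^{1-\theta}\Big(\frac t{t-s}\Big)^\alpha|f(t)-f(s)|_0<\infty .
\]
Finally, let $\BB(\eps,T)$ be the set of all $B:(0,T]\to\cB(X_1,X_0)$ such that,
in the operator norm,
\[
\|B(t)-A_*\|\le\eps,\qquad
\|B(t)-B(s)\|\le\eps\Big(\frac{t-s}t\Big)^\alpha,\qquad 0<s<t\le T.
\]

For $w\in\E(T)$ and $0<s<t\le T$ we have
\begin{equation}\label{holder}
[w(t)]_t\le C\|w\|_\E,\qquad
[w(t)-w(s)]_s\le C\Big(\frac{t-s}t\Big)^\alpha\|w\|_\E .
\end{equation}
The first bound follows from \eqref{interp}, since
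$(1-\theta)(1-\nu)=\beta-\theta$. It implies the second when $s\le t/2$. For
$s>t/2$, insert
\[
|w(t)-w(s)|_0\le(t-s)s^{\theta-1}\|w\|_\E,\qquad
|w(t)-w(s)|_1\le2s^{\theta-1}\|w\|_\E
\]
into the first two inequalities of \eqref{interp}, and use $1-\theta>\alpha$.

Consider the linear problem
\begin{equation}\label{lin}
\dot w+B(t)w=f(t),\quad 0<t\le T,\qquad w(0)=x\in X_\gamma,
\end{equation}
with solutions understood in the class \eqref{class}. The next lemma replaces
maximal regularity. Its first part requires no H\"older continuity of $f$. This
is what allows us to work with coefficients that are merely Lipschitz in $u$.

\begin{lemma}\label{linear}
There are $\eps_0>0$ and $C_0\ge1$ such that the following holds for all $T\le1$
and $B\in\BB(\eps_0,T)$.
\begin{itemize}
\item[(1)] If $f\in C((0,T];X_0)$ and $w$ solves \eqref{lin}, then
\[
\sup_{0<t\le T}[w(t)]_t\le C_0\big(|x|_\gamma+\|f\|_{\F_0}\big).
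\]
\item[(2)] If $f\in\F(T)$, then \eqref{lin} has a unique solution. It belongs to
$\E(T)$, and $\|w\|_\E\le C_0(|x|_\gamma+\|f\|_\F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $B\in\BB(\eps,T)$ with $\eps$ small. By (H1) and the perturbation theorem
for analytic semigroups \cite[Section I.1.3]{Ama95}, each $-B(t)$ generates an
analytic $C_0$-semigroup, with bounds that are uniform in $t$ and $B$. Thus, for
$0<\tau\le1$,
\begin{equation}\label{frozen}
\begin{gathered}
|e^{-\tau B(t)}x|_0+\tau|e^{-\tau B(t)}x|_1
+\Big|\int_0^\tau e^{-rB(t)}x\,dr\Big|_1\le C|x|_0,\\
|e^{-\tau B(t)}x|_1\le C\tau^{\theta-1}|x|_\gamma .
\end{gathered}
\end{equation}
The last bound follows by interpolation from \eqref{phase}.

On each interval $[\sigma,T]$ with $\sigma>0$ the function $B$ is H\"older
continuous. We use the Sobolevskii--Tanabe theorem in the following form; see
\cite[Sections II.1, II.2, II.4]{Ama95} or \cite[Section 6.1]{Lun95}. There is an
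evolution operator $U(t,s)$, $0<s\le t\le T$, which is continuous with values in
$\cB(X_0,X_1)$ for $s<t$. The quantity
\[
\|U(t,s)\|_{\cB(X_0)}+(t-s)\|U(t,s)\|_{\cB(X_0,X_1)}
\]
is bounded for $s\ge\sigma$, by a constant that may depend on $\sigma$. If $h$ is
continuous on $[\sigma,T]$, every classical solution of $\dot z+Bz=h$ there
satisfies
\begin{equation}\label{voc}
z(t)=U(t,\sigma)z(\sigma)+\int_\sigma^tU(t,s)h(s)\,ds .
\end{equation}
If $h$ is H\"older continuous and $z(\sigma)\in X_0$, then \eqref{voc} defines a
solution in $C((\sigma,T];X_1)\cap C^1((\sigma,T];X_0)$. This regularity extends
to $t=\sigma$ if $z(\sigma)\in X_1$. Our task is to obtain bounds that are
uniform as $\sigma\to0$.

\medskip\noindent
(b) Let $(Z,b)$ be $(X_\gamma,\theta)$ or $(X_\beta,\beta)$. We claim that
\begin{equation}\label{U}
\|U(t,s)\|_{\cB(X_0,Z)}\le C(t-s)^{-b}(t/s)^{\theta/2},\qquad 0<s<t\le T .
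\end{equation}
Fix $0<\sigma<t$, and let $K$ be the best constant in \eqref{U} for
$s\in[\sigma,t)$. It is finite by (a) and \eqref{interp}. Applying \eqref{voc} to
$r\mapsto e^{-(r-s)B(s)}x$ with $x\in X_1$ gives
\[
U(t,s)x=e^{-(t-s)B(s)}x+\int_s^tU(t,r)\big(B(s)-B(r)\big)e^{-(r-s)B(s)}x\,dr .
\]
In $Z$, the first term is at most $C(t-s)^{-b}|x|_0$. The second is at most
$C\eps KJ|x|_0$, where
\[
J=\int_s^t(t-r)^{-b}(t/r)^{\theta/2}\,r^{-\alpha}(r-s)^{\alpha-1}\,dr .
\]
On the first half of $[s,t]$ we use $(t-r)^{-b}\le2(t-s)^{-b}$ and
\[
\int_s^\infty r^{-\theta/2-\alpha}(r-s)^{\alpha-1}\,dr=Cs^{-\theta/2}.
\]
On the second half we use $t/r\le t/s$ and
$r^{-\alpha}(r-s)^{\alpha-1}\le2/(t-s)$. This shows that
$J\le C(t-s)^{-b}(t/s)^{\theta/2}$. By density of $X_1$ we obtain
$K\le C+C\eps K$, which proves \eqref{U} for small $\eps$.

The loss in \eqref{U} is harmless, since
$\int_0^t(t-s)^{-b}(t/s)^{\theta/2}s^{\theta-1}\,ds=Ct^{\theta-b}$. So for
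continuous $h$ with $\|h\|_{\F_0}<\infty$ the function
\begin{equation}\label{duh}
z(t)=\int_0^tU(t,s)h(s)\,ds\quad\text{satisfies}\quad
[z(t)]_t\le C\sup_{0<s\le t}s^{1-\theta}|h(s)|_0 .
\end{equation}

\medskip\noindent
(c) For $h\in\F(T)$ put
\[
D_h(t)=t^{1-\theta}|h(t)|_0+\int_0^1\frac{t^{1-\theta}|h(t)-h(t\rho)|_0}{1-\rho}\,d\rho .
\]
The integrand is at most $\|h\|_\F\,\rho^{\theta-1}(1-\rho)^{\alpha-1}$, and it
tends to zero pointwise as $t\to0$. Hence
\begin{equation}\label{Dh}
D_h(t)\le C\|h\|_\F,\qquad \lim_{t\to0}D_h(t)=0 .
\end{equation}
Let $\sigma>0$, and let $z\in C([\sigma,T];X_1)\cap C^1([\sigma,T];X_0)$ solve
$\dot z+Bz=h$. We claim that
\begin{equation}\label{X1}
(t-\sigma)^{1-\theta}|z(t)|_1\le
C\Big(|z(\sigma)|_\gamma+\sup_{0<\tau\le t}D_h(\tau)\Big),\qquad\sigma<t\le T.
\end{equation}
Let $K=\sup_{\sigma<\tau\le t}(\tau-\sigma)^{1-\theta}|z(\tau)|_1$, which is
finite. Freezing the coefficient at time $\tau$, we have
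\begin{align*}
z(\tau)={}&e^{-(\tau-\sigma)B(\tau)}z(\sigma)
+\int_\sigma^\tau e^{-(\tau-r)B(\tau)}\big(B(\tau)-B(r)\big)z(r)\,dr\\
&+\int_\sigma^\tau e^{-(\tau-r)B(\tau)}\big(h(r)-h(\tau)\big)\,dr
+\int_0^{\tau-\sigma}e^{-rB(\tau)}h(\tau)\,dr .
\end{align*}
We estimate in $X_1$ by means of \eqref{frozen}. The first term is at most
$C(\tau-\sigma)^{\theta-1}|z(\sigma)|_\gamma$. The last two together are at most
$C\tau^{\theta-1}D_h(\tau)$. The second is at most
\[
C\eps K\tau^{-\alpha}\int_\sigma^\tau(\tau-r)^{\alpha-1}(r-\sigma)^{\theta-1}\,dr
\le C\eps K(\tau-\sigma)^{\theta-1}.
\]
For small $\eps$ this term can be absorbed, and \eqref{X1} follows. We now fix
$\eps=\eps_0$. The case $h=0$ reads
\begin{equation}\label{Ugamma}
|U(t,\sigma)y|_1\le C(t-\sigma)^{\theta-1}|y|_\gamma,\qquad y\in X_1 .
\end{equation}

\medskip\noindent
(d) Put $w_*(t)=e^{-tA_*}x$. By (H2), $X_1$ is dense in $X_\gamma$. Together with
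\eqref{frozen} this shows that $w_*\in\E(T)$ and $\|w_*\|_\E\le C|x|_\gamma$.
Moreover $|\dot w_*(t)|_1\le Ct^{\theta-2}|x|_\gamma$, so that
\[
s^{1-\theta}|w_*(t)-w_*(s)|_1\le C\min\Big\{1,\frac{t-s}s\Big\}|x|_\gamma
\le C\Big(\frac{t-s}t\Big)^\alpha|x|_\gamma .
\]
Hence $g:=(A_*-B)w_*$ lies in $\F(T)$, with $\|g\|_\F\le C|x|_\gamma$. A function
$w$ solves \eqref{lin} if and only if $z=w-w_*$ solves
\[
\dot z+Bz=h:=f+g,\qquad z(0)=0 .
\]

Let $z$ be such a solution, with $\|f\|_{\F_0}<\infty$. As $\sigma\to0$, the
first term in \eqref{voc} tends to zero by \eqref{Ugamma}. So $z$ is given by the
integral in \eqref{duh}. This proves (1) and the uniqueness in (2).

If $f\in\F(T)$, define $z$ by that integral. Then $z(t)\to0$ in $X_\gamma$ as
$t\to0$, by \eqref{duh}. For each $\sigma>0$ the function $z$ satisfies
\eqref{voc}, so it is a classical solution on $(0,T]$. Letting $\sigma\to0$ in
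\eqref{X1} gives $t^{1-\theta}|z(t)|_1\le C\sup_{\tau\le t}D_h(\tau)$. Now (2)
follows from \eqref{duh}, \eqref{Dh} and $\dot z=h-Bz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
(a) Let $R\in(0,1]$ satisfy $\overline{B_\gamma(u_*,R)}\subset V$, and put
$T_0=R^{1/(1-\theta)}$. For $c,v\in X_1$ with $|v|_\gamma\le R$ define
\[
g_c(v)=F(u_*+v)-A(u_*+v)(u_*+c).
\]
Suppose that $t^{1-\theta}(1+|c|_1+|v|_1+|\tilde v|_1)\le4\mu$, where
$0<\mu\le1$. Then $|u_*+c|_1$ and the number $m$ in (H3) are at most
$C\mu t^{\theta-1}$. Since $(1-\theta)(1-\nu)=\beta-\theta$, we obtain
\begin{equation}\label{g}
t^{1-\theta}|g_c(v)-g_c(\tilde v)|_0\le C\mu^\nu[v-\tilde v]_t .
\end{equation}

Now let $T\le T_0$, and let $v,\tilde v\in\E(T)$ have norm at most $R$. Let
$u_*+c\in\cE$, where the constant function $c$ also has norm at most $R$ in
$\E(T)$; for example, $c=0$. Then $g_c(c)=0$. With $C_1$ independent of $R$ and
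$T$, we have
\begin{gather}
A(u_*+v)\in\BB(C_1R,T),\qquad
\|g_c(v)\|_\F\le C_1R^\nu\|v-c\|_\E,\label{self}\\
R\sup_t\|A(u_*+v)-A(u_*+\tilde v)\|+\|g_0(v)-g_0(\tilde v)\|_{\F_0}
\le C_1R^\nu\sup_t[v(t)-\tilde v(t)]_t .\label{contr}
\end{gather}
The assertions about $A$ follow from (H3) and \eqref{holder}. Those about $g_c$
follow from \eqref{g} with $\mu=R$. For the H\"older seminorm, apply \eqref{g} at
time $s$ to the pair $v(t),v(s)$, and then apply \eqref{holder} to $v-c$. As
$t\to0$ we may let $\mu\to0$ in \eqref{g}, which shows that $g_c(v)\in\F(T)$. We
fix $R$ so small that
\[
C_1R\le\eps_0,\qquad C_0C_1R^\nu\le1/2,
\]
and we put $\delta_0=R/(2C_0)$.

\medskip\noindent
(b) Let $v_0=u_0-u_*$ satisfy $|v_0|_\gamma<\delta_0$. We apply the contraction
principle to the coefficients of the equation, rather than to its solution. The
set
\[
\cM=\{(B,f)\in\BB(\eps_0,T_0)\times\F(T_0):\|f\|_\F\le\delta_0\}
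\]
is complete for the metric
\[
\mathsf d\big((B,f),(\tilde B,\tilde f)\big)
=R\sup_t\|B(t)-\tilde B(t)\|+\|f-\tilde f\|_{\F_0},
\]
because all its defining conditions pass to such limits. For $(B,f)\in\cM$ let
$v$ solve \eqref{lin} with $x=v_0$. Then $\|v\|_\E<R$ by Lemma~\ref{linear}(2).
By \eqref{self}, the map
\[
(B,f)\mapsto\big(A(u_*+v),g_0(v)\big)
\]
sends $\cM$ into itself. Given a second pair $(\tilde B,\tilde f)$ with solution
$\tilde v$, the difference $w=v-\tilde v$ satisfies
\begin{equation}\label{diff}
\dot w+Bw=f-\tilde f+(\tilde B-B)\tilde v .
\end{equation}
The $\F_0$-norm of the right-hand side is at most the distance between the two
pairs. So Lemma~\ref{linear}(1) and \eqref{contr} show that the map has Lipschitz
constant at most $1/2$. Its fixed point gives a solution $u=u_*+v$ of \eqref{eq}
on $[0,T_0]$ with $\|v\|_\E<R$.

Next let $u_*+v$ and $u_*+\tilde v$ be any two solutions on $[0,T]$, $T\le T_0$,
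such that $v,\tilde v$ have norm at most $R$ in $\E(T)$. The same argument,
applied to \eqref{diff}, gives
\begin{equation}\label{lip}
\sup_{0<t\le T}[v(t)-\tilde v(t)]_t\le2C_0|v(0)-\tilde v(0)|_\gamma .
\end{equation}

\medskip\noindent
(c) We prove uniqueness in the whole class \eqref{class}. Let $\tilde u$ be a
solution on $[0,T']$, $T'\le T_0$, with initial value
$u_0\in B_\gamma(u_*,\delta_0)$. For small $\sigma>0$ let $u^\sigma$ be the
solution constructed in (b) with initial value $\tilde u(\sigma)$. Let $[0,\tau]$
be the largest interval on which $u^\sigma=\tilde u(\sigma+\cdot)$, and suppose
that $\tau<T'-\sigma$. The common value at time $\tau$ lies in the open ball
$B_\gamma(u_*,R)$. Hence both
\[
\tilde u(\sigma+\tau+\cdot)-u_*\quad\text{and}\quad u^\sigma(\tau+\cdot)-u_*
\]
have norm at most $R$ in $\E(T)$ for small $T$. For the first function this holds
because it belongs to $C([0,T];X_1)\cap C^1([0,T];X_0)$. The same applies to the
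second if $\tau>0$, and for $\tau=0$ the bound holds by construction. By
\eqref{lip} the two functions agree on $[0,T]$, contrary to the choice of $\tau$.

Thus $\tilde u(\sigma+\cdot)=u^\sigma$ on $[0,T'-\sigma]$. Letting $\sigma\to0$
and using \eqref{lip} again, we see that $\tilde u$ is the solution from (b).

\medskip\noindent
(d) Let $\bar u=u_*+c\in\cE\cap B_\gamma(u_*,\delta_0)$. By uniqueness, the
constant solution $\bar u$ is the one constructed in (b), so $\|c\|_\E<R$. The
function $w=u-\bar u=v-c$ satisfies $\dot w+A(u)w=g_c(v)$. By
Lemma~\ref{linear}(2) and \eqref{self},
\[
\|w\|_\E\le C_0|u_0-\bar u|_\gamma+\tfrac12\|w\|_\E .
\]
We have now proved (1) and (2) for $T\le T_0$. For arbitrary $T$, restart the
solution at the multiples of $T_0/2$. The pieces agree on their overlaps by
uniqueness, and only finitely many steps are needed. This gives (1) and (2) with
suitable $\delta_T$ and $M_T$.

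\medskip\noindent
(e) It remains to prove (3); constants may now depend on $T$. The function
$w=u-\bar u$ satisfies
\[
\dot w+A_0w=\varrho:=A_0(u-\bar u)-\big(\Phi(u)-\Phi(\bar u)\big).
\]
By (2), applied to the left-hand side,
$|\varrho(t)|_0\le Ct^{\theta-1}|w(0)|_\gamma$ on $(0,T]$. Let $\tau\in(0,T)$ and
$\eta'>0$. If $\delta$ is small, then by (2) the points $\bar u$ and $u(t)$,
$\tau\le t\le T$, are as close to $u_*$ in $X_1$ as we wish. So (H4) gives
\[
|\varrho(t)|_0\le\eta'|w(t)|_1\le\eta'M_Tt^{\theta-1}|w(0)|_\gamma,
\qquad\tau\le t\le T .
\]
Since $\|e^{-tA_0}\|_{\cB(X_0,X_\gamma)}\le Ct^{-\theta}$ on $(0,T]$, variation
of constants yields
\[
|w(T)-e^{-TA_0}w(0)|_\gamma\le
C\Big(\int_0^\tau(T-t)^{-\theta}t^{\theta-1}\,dt+\eta'\Big)|w(0)|_\gamma .
\]
We obtain (3) by choosing first $\tau$ and $\eta'$, and then $\delta$.
\end{proof}

\section{Convergence of solutions for an epidemic model}

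On the torus $\TT^n$ we consider a system of Kermack--McKendrick type in which
only the infected population diffuses:
\begin{equation}\label{SI}
\partial_tS=-SI,\qquad \partial_tI-a(I,\nabla I)\Delta I=(S-k)I .
\end{equation}
Here $k>0$ and $a\in C^1(\R\times\R^n)$, with $a(0,0)=1$. Every pair $(S_*,0)$
with $S_*\in C(\TT^n)$ is an equilibrium. We take $\theta=1/2$ and
\[
X_0=C(\TT^n)\times C(\TT^n),\quad X_\gamma=C(\TT^n)\times C^1(\TT^n),\quad
X_1=C(\TT^n)\times\mathcal D,
\]
where $\mathcal D=\{I\in C(\TT^n):\Delta I\in C(\TT^n)\}$ has the graph norm.

The heat kernel bound $|\nabla e^{t\Delta}f|_\infty\le Ct^{-1/2}|f|_\infty$ gives
$|\nabla f|_\infty\le C|f|_\infty^{1/2}|f|_{\mathcal D}^{1/2}$. This is the first
embedding in \eqref{phase}. The second follows from
\[
|f-e^{t\Delta}f|_\infty+t|\Delta e^{t\Delta}f|_\infty\le Ct^{1/2}|\nabla f|_\infty .
\]
The heat semigroup is analytic in $C(\TT^n)$ and strongly continuous in
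$C^1(\TT^n)$. The maps
\[
A(S,I)=\operatorname{diag}\big(0,-a(I,\nabla I)\Delta\big),\qquad
F(S,I)=\big(-SI,(S-k)I\big)
\]
are $C^1$ on $X_\gamma$. Hence (H1)--(H4) hold at $u_*=(S_*,0)$, with
\[
A_0(S,I)=(S_*I,HI),\qquad H=-\Delta+k-S_* .
\]
The spectrum of $H$ consists of a sequence of real eigenvalues. The smallest one,
$\lambda_1$, has a positive eigenfunction $\varphi$. Since $A_0$ is triangular,
$\sigma(A_0)=\{0\}\cup\sigma(H)$.

If $\lambda_1>0$, then $N(A_0)=C(\TT^n)\times\{0\}$ and
$R(A_0)=\{(S_*H^{-1}g,g):g\in C(\TT^n)\}$. So (i) and (ii) hold. Condition (iii)
holds because $u_*+N(A_0)\subset\cE$, and by \eqref{iso} there are no other
equilibria near $u_*$. If $\lambda_1<0$, then (ii) fails. If $\lambda_1=0$, then
$S_*\not\equiv0$ because $k>0$. In this case $A_0(0,\varphi)=(S_*\varphi,0)$ is a
nonzero element of $N(A_0)\cap R(A_0)$, and (i) fails. Since $\sigma(A_0)$ is
countable, Theorem~\ref{main} gives the following result.

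\begin{theorem}
Let $S_*\in C(\TT^n)$. If $0<\omega<\lambda_1$, there are $\delta,M>0$ such that
for $|S_0-S_*|_\infty+|I_0|_{C^1}<\delta$ the system \eqref{SI} has a unique
global solution with initial value $(S_0,I_0)$, and
\[
|S(t)-S_\infty|_\infty+|I(t)|_{C^1}\le Me^{-\omega t}|I_0|_{C^1},\qquad t\ge0,
\]
for some $S_\infty\in C(\TT^n)$. Conversely, if $(S_*,0)$ is stable in $X_\gamma$
and all nearby solutions converge to equilibria at a common exponential rate,
then $\lambda_1>0$.
\end{theorem}

The theorems of \cite{PSZ09,LS20,MW26} do not apply here, for two separate
reasons. The kernel is infinite-dimensional. Moreover, the phase space is not one
of the trace spaces of \cite{PSZ09,LS20}, and $a(I,\nabla I)$ is in general not
defined on any interpolation space of exponent below $1/2$, as \cite{MW26} would
require.

\section{Convergence near normally hyperbolic equilibria}

We now admit unstable spectrum. Call $u_*$ \emph{normally hyperbolic} if (i) and
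(iii) of Section 2 hold, $\sigma(A_0)\cap i\R\subset\{0\}$, and $\sigma(A_0)$
meets the half-plane $\re\lambda<0$. The next result extends
\cite[Theorem 6.1]{PSZ09} to our setting. For semilinear equations, compare
\cite{CDM25}.

\begin{theorem}\label{hyp}
Assume {\rm(H1)--(H4)}, and let $u_*$ be normally hyperbolic. Then $u_*$ is
unstable: there are $\eps>0$ and initial values arbitrarily close to $u_*$ in
$X_1$ whose solutions leave $B_0(u_*,\eps)$.

For each $\omega\in(0,\omega_0)$ there are $\rho_0,M>0$ such that, for
$0<\rho\le\rho_0$ and $u_0\in B_\gamma(u_*,\rho)$, one of the following holds:
\begin{itemize}
\item $\dist_{X_\gamma}(u(t_0),\cE)>\rho$ at some time $t_0$ in the interval of
existence;
\item the solution exists on $\R_+$ and satisfies \eqref{estimate} for some
$u_\infty\in\cE$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We use steps (b) and (c) of the proof of Theorem~\ref{main} and their
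notation. Call an index $n$ \emph{expanding} if
$|P^uw_n|_\gamma>|P^sw_n|_\gamma$. For $u_n\in D(r)$, the inequalities
\eqref{step} have two consequences. If $n$ is expanding, then so is $n+1$, and
$\|w_{n+1}\|\ge2\|w_n\|>0$. If $n+1$ is not expanding, then
$\|w_{n+1}\|\le q\|w_n\|$. So the norms $\|w_k\|$ decrease geometrically before
the first expanding index and increase geometrically from that index on. In
particular,
\begin{equation}\label{valley}
\sum_{k=0}^n\|w_k\|\le2\|w_0\|+2\|w_n\|\quad\text{if }u_0,\dots,u_n\in D(r).
\end{equation}

\medskip\noindent
(b) Choose $c$ with $\|x\|\le c|x|_\gamma$ on $X_\gamma$, and put
$\rho_0=r/(5c)$. Let $u_0\in B_\gamma(u_*,\rho)$, and suppose that the first
alternative fails. If $u_0,\dots,u_n\in D(r)$, then \eqref{dist} gives
$\|w_k\|\le2c\rho$ for $k\le n+1$. By \eqref{sum} and \eqref{valley},
\[
\|u_{n+1}-u_*\|\le c\rho+c\rho+2c\rho<r .
\]
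So the solution is global and $u_n\in D(r)$ for all $n$. The sequence $(w_n)$ is
then bounded, and no index can be expanding. Hence \eqref{geom} holds, and
\eqref{estimate} follows as in step (d) of the proof of Theorem~\ref{main}.

\medskip\noindent
(c) To prove instability, take $u_0=u_*+z\in D(r)$ with $0\ne z\in P^uX_0$. Such
points come arbitrarily close to $u_*$ in $X_1$. We have $\bar u_0=u_*$ and
$w_0=z$, so the index $0$ is expanding. By (a) there is a first $n$ with
$u_n\notin D(r)$, and \eqref{drift} gives
\[
\|\bar u_n-u_*\|\le\frac18\sum_{k<n}\|w_k\|\le\frac18\|w_n\| .
\]
It follows that $r\le\frac98\|w_n\|$ and that
$|P^u(u_n-u_*)|_\gamma\ge\frac78\|w_n\|\ge\frac79r$. Since
$P^u\in\cB(X_0,X_\gamma)$, this bounds $|u_n-u_*|_0$ from below by a positive
number independent of $z$.
\end{proof}

\end{document}
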